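# Exact Condensates and Instability Thresholds of Dipolar, Quadrupolar and Octupolar Bose Gases in Gross–Pitaevskii Formalism with Form Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gross–Pitaevskii equation with a periodic form factor is considered for multipolar Bose gases. Its condensate and instability threshold were previously obtained with the Thomas–Fermi approximation, a plane-wave trial function and a contact substitute for the interaction. All three approximations are removed here. The positive periodic condensate is shown to be unique, and the error of the Thomas–Fermi series is bounded explicitly. For quadrupoles and octupoles that series is completed to a convergent expansion at high density. An exact equation for the critical momentum is derived, with explicit two-sided bounds. For dipoles polarized along the modulation, the exact stability boundary is found. It lies beyond the boundary of the uniform gas, and it is re-entrant in the density when the modulation is weak. Below this boundary the three-dimensional condensate is proved to be nonlinearly stable against localized perturbations, although the interaction changes sign. Finally, a sharp density threshold is obtained for weakly modulated quadrupoles, and octupoles are shown to be unstable for every form factor.

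## 1. Introduction

A multipolar interaction is repulsive in some directions and attractive in others. A uniform dipolar condensate therefore becomes unstable as soon as the dipolar attraction exceeds the contact repulsion, that is, for $\varepsilon_{dd}>1$ [2]. In a modulated condensate every excitation mixes infinitely many momenta, and the threshold can no longer be read off from the interaction.

Alexandrov, Badamshina and Ogarkov [1] described modulated multipolar gases by inserting a periodic form factor into the Gross–Pitaevskii (GP) equation. Their main results are a series for the Thomas–Fermi (TF) density and an equation for the critical momentum of the instability. That equation uses the TF state and a single plane wave, and it is evaluated after replacing the interaction by a contact one. We solve the same two problems without these approximations, and the answers change qualitatively.

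Let us review the closest other work. Stabilization of a dipolar gas by an optical lattice was observed in [3]. Stacks of dipolar layers were studied in [4,5,6] by layer approximations and numerical calculations. Modulated contact interactions were considered in [7], and modulated dipolar interactions, for quasi-one-dimensional solitons, in [8]. A recent treatment of the uniform quadrupolar gas is [9].

Among rigorous results, Curtis [10] proved stability of an explicit one-dimensional periodic family for a nonlocal GP equation. He assumed a positive interaction in momentum space, a weak lattice and periodic perturbations. Bengel and de Rijk [11] treated periodic pulse trains of the local one-dimensional equation. We know of no earlier sharp threshold with nonlinear stability for a modulated three-dimensional condensate whose interaction changes sign.

Several of our tools are standard. These are the positivity argument for nodeless states [12], the Brezis–Oswald identity [13], the division by the stationary state [14] and the Schur complement. The relation between long waves and compressibility in a lattice is also well known [15].

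The paper is arranged as follows. The section "Multipole Interactions" fixes the model. The section "The Gross–Pitaevskii Equation" constructs the condensate (Result 1). The central section, "Analysis of Condensate Excitations", contains the equation for the critical momentum (Result 2), the dipolar thresholds (Results 3 and 4), nonlinear stability (Result 5) and the higher multipoles (Result 6). Auxiliary proofs are collected in the Appendix.

## 2. Multipole Interactions

We work in three dimensions, with $\hbar=1$ and particle mass $1/2$. The interactions of [1], with a contact core $g$, are

$$U(\mathbf k)=g+Ak^{2l-2}P_{2l}(\cos\alpha_{\mathbf k}),\qquad A>0. \tag{1}$$

Here $P_{2l}$ is a Legendre polynomial and $\alpha_{\mathbf k}$ is the angle between $\mathbf k$ and the multipole axis. The values $l=1,2,3$ correspond to dipoles, quadrupoles and octupoles. We write $\hat U$ for the Fourier multiplier (1).

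The form factor is $F=1/f$, where $f(z)$ is smooth, positive and $2\pi/p$-periodic. Let $\mathbf p=p\,\mathbf e_z$ make the angle $\alpha$ with the multipole axis. Brackets $\langle\cdot\rangle$ denote the period average, $\|\chi\|^2=\langle|\chi|^2\rangle$, and $\chi_j=\langle\chi e^{-ijpz}\rangle$.

On periodic functions of $z$, the operator $\hat U$ multiplies the $j$-th harmonic by

$$U_j=g+AP_{2l}(\cos\alpha)(jp)^{2l-2}.$$

For dipoles this is a constant $a$, including at $j=0$, as is appropriate for infinite planar layers. We assume repulsion along $\mathbf p$:

$$a>0\quad(l=1),\qquad g>0,\ \ P_{2l}(\cos\alpha)>0\quad(l\ge2). \tag{2}$$

In other directions $U$ may be negative.

## 3. The Gross–Pitaevskii Equation

### 3.1. Stationary Equation

The untrapped equation of [1] is

$$i\partial_t\Psi=-\Delta\Psi+F\Psi\,\hat U(F|\Psi|^2). \tag{3}$$

Take $\Psi=e^{-i\mu t}\psi(z)$ with $\mu>0$ and $\psi$ positive and periodic. Then

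$$\hat Um=f(\mu+V),\qquad n=\psi^2,\quad m=n/f,\quad V=\psi''/\psi. \tag{4}$$

A smooth solution exists for every $\mu>0$ (Appendix A). Dropping $V$ gives the series of [1, Sec. 3.4]:

$$n_{TF}=\mu f\varSigma,\qquad \varSigma=\sum_j\frac{f_j}{U_j}e^{ijpz}. \tag{5}$$

For dipoles $\varSigma=f/a>0$. For quadrupoles $\varSigma>0$ as well, because $\hat U^{-1}$ has a positive kernel. For octupoles positivity of $\varSigma$ is a condition on $f$, which we assume whenever $\varSigma$ is used.

### 3.2. Uniqueness and the Error of the Thomas–Fermi Series

For two positive periodic functions put $x_i=\psi_i'/\psi_i$, so that $V_i=x_i'+x_i^2$. Integration by parts gives [13]

$$\langle(n_1-n_2)(V_1-V_2)\rangle=-\langle(n_1+n_2)(x_1-x_2)^2\rangle\le0. \tag{6}$$

If both functions solve (4), then $e=m_1-m_2$ satisfies $\langle e\hat Ue\rangle\le(\mu_1-\mu_2)\langle n_1-n_2\rangle$. Hence the solution is unique, and its mean density increases with $\mu$.

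Now put $e=m-\mu\varSigma$ and $V_{TF}=(\sqrt{f\varSigma})''/\sqrt{f\varSigma}$. Since $\hat Ue=fV$, identity (6) yields

$$\langle e\hat Ue\rangle=\langle(n-n_{TF})V\rangle\le\langle(n-n_{TF})V_{TF}\rangle=\langle e\,fV_{TF}\rangle.$$

The Cauchy–Schwarz inequality turns this into the bound (7) below.

### 3.3. Convergent Series for Quadrupoles and Octupoles

With $S=m/\mu$ and $t=1/\mu$, equation (4) becomes

$$S=\varSigma+t\,\hat U^{-1}(fV[S]),\qquad V[S]=(\sqrt{fS})''/\sqrt{fS}.$$

The map $V[\cdot]$ is analytic from a neighbourhood of $\varSigma$ in the periodic Sobolev space $H^4$ into $H^2$. For $l\ge2$, the operator $\hat U^{-1}$ is bounded from $H^2$ to $H^4$. The implicit function theorem therefore gives a positive solution analytic near $t=0$. By uniqueness it is the condensate.

**Result 1.** *For every $\mu>0$, equation (4) has exactly one positive periodic solution. If $\varSigma>0$, then*

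$$\boxed{\ \sum_jU_j|m_j-\mu\varSigma_j|^2\le\sum_j\frac{|(fV_{TF})_j|^2}{U_j}\ } \tag{7}$$

*If in addition $l\ge2$, then for all sufficiently large $\mu$*

$$\boxed{\ n=\mu f\sum_{\nu\ge0}\mu^{-\nu}\varSigma^{(\nu)}\ } \tag{8}$$

*with convergence in $H^4$. Here $\varSigma^{(0)}=\varSigma$, and $\hat U\varSigma^{(\nu+1)}$ is the coefficient of $t^\nu$ in $fV[\varSigma^{(0)}+\dots+t^\nu\varSigma^{(\nu)}]$.*

The right side of (7) does not depend on $\mu$. For $l\ge2$ it cannot be lowered, since $e\to\hat U^{-1}(fV_{TF})$ as $\mu\to\infty$.

### 3.4. Pointwise Bounds

The excitations will be governed by two functions:

$$\sigma=\frac fm,\qquad W=\frac1m\Big(\frac{fm'}{m}\Big)',\qquad \langle W\rangle=\Big\langle\frac{fm'^2}{m^3}\Big\rangle. \tag{9}$$

Consider dipoles, and put

$$x=\psi'/\psi,\qquad \varphi=f'/f,\qquad V_0=f''/f,\qquad \Lambda=\max|V_0|.$$

Writing $\psi=\sqrt{\mu/a}\,fh$ gives

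$$V=\mu(h^2-1)=V_0+\frac{(f^2h')'}{f^2h},\qquad \frac a\sigma=\mu+V. \tag{10}$$

At a maximum of $h$, the function $V$ is maximal and $V\le V_0$. The reverse holds at a minimum, so $|V|\le\Lambda$. At the extrema of $x$ we have $x^2=V$, and similarly for $\varphi$. At a maximum of $\psi$ we have $V\le0$, and at a minimum $V\ge0$. Consequently

$$|V|\le\Lambda,\qquad x^2\le\Lambda,\qquad\varphi^2\le\Lambda,\qquad \mu\min f^2\le an\le\mu\max f^2. \tag{11}$$

Since $m'/m=2x-\varphi$, definition (9) gives $W=\sigma[2V-V_0-2x(x-\varphi)]$. Therefore

$$-7\Lambda\sigma\le W\le\tfrac72\Lambda\sigma. \tag{12}$$

For every multipole order, as $\mu\to\infty$,

$$\mu\sigma=\frac f\varSigma+O(\mu^{-1}),\qquad \sigma',\,W=O(\mu^{-1}),\qquad \mu\langle W\rangle=\Big\langle\frac{f\varSigma'^2}{\varSigma^3}\Big\rangle+O(\mu^{-1}), \tag{13}$$

uniformly in $z$. For $l\ge2$ this follows from (8). For dipoles it is checked in Appendix B.

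## 4. Analysis of Condensate Excitations

### 4.1. Exact Functional for the Excitations

Substitute $\Psi=e^{-i\mu t}(\psi+\eta+i\zeta)$ in (3) and linearize. With $w=\psi/f$,

$$\partial_t\eta=H\zeta,\qquad\partial_t\zeta=-L\eta,\qquad H=-\Delta+V,\qquad L=H+2w\hat Uw.$$

These operators preserve the Bloch momentum $\mathbf k$, which we take outside $\mathbb Z\mathbf p$. Write $\eta=\rho/w$ with $\rho=\sum_j\rho_je^{i(\mathbf k+j\mathbf p)\cdot\mathbf r}$. Using $H\psi=0$ and integrating by parts,

$$\langle\bar\eta H\eta\rangle=\langle n|\nabla(\rho/m)|^2\rangle=\langle\sigma|\nabla\rho|^2+W|\rho|^2\rangle>0\qquad(\rho\ne0). \tag{14}$$

Hence $\langle\bar\eta L\eta\rangle$ equals

$$\mathcal Q_{\mathbf k}[\rho]=\langle\sigma|\nabla\rho|^2+W|\rho|^2\rangle+2\sum_jU(\mathbf k+j\mathbf p)|\rho_j|^2. \tag{15}$$

The frequencies solve $L\eta=\omega^2H^{-1}\eta$. At fixed $\mathbf k$, the operator $H^{-1}$ is compact. By (2), $U(\mathbf k+j\mathbf p)$ tends to a positive or infinite limit as $|j|\to\infty$, so $L\ge H-C$. Also $\|\eta\|^4\le\langle\bar\eta H\eta\rangle\langle\bar\eta H^{-1}\eta\rangle$. Thus the quotient $\mathcal Q_{\mathbf k}/\langle\bar\eta H^{-1}\eta\rangle$ is bounded below, and the values $\omega^2$ are its min–max values.

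It follows that the number of exponentially growing modes equals the number of negative directions of $\mathcal Q_{\mathbf k}$. We call the condensate *stable* if there are no such modes for any $\mathbf k$.

### 4.2. Derivation of the Exact Equation for the Critical Momentum

The kinetic form (14) has the positive matrix

$$T_{jj'}=\sigma_{j-j'}\,(\mathbf k+j\mathbf p)\cdot(\mathbf k+j'\mathbf p)+W_{j-j'}.$$

The number of growing modes is therefore at most the number of indices $j$ with $U(\mathbf k+j\mathbf p)<0$. By (13), $T=O(\mu^{-1})$ on any finite set of indices. So these two numbers coincide for large $\mu$ at fixed $\mathbf k$.

Consider the situation in which only one harmonic can be attractive:

$$U(\mathbf k+j\mathbf p)>0\quad\text{for all }j\ne0. \tag{16}$$

Let $B$ be the block of (15) with $j,j'\ne0$, and let $\beta_j=T_{j0}$ for $j\ne0$. Then $B\ge2\operatorname{diag}U(\mathbf k+j\mathbf p)\ge c>0$. Completing the square in $\tilde\rho=(\rho_j)_{j\neq0}$ gives

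$$\mathcal Q_{\mathbf k}=\big|B^{1/2}(\tilde\rho+\rho_0B^{-1}\beta)\big|^2+\big(2U(\mathbf k)+T_{00}-\beta^\dagger B^{-1}\beta\big)|\rho_0|^2.$$

The $\beta_j$ are Fourier coefficients of $k^2\sigma-ik_z\sigma'+W$, which is $O(\mu^{-1})$ by (13). This proves the first main result.

**Result 2.** *Under (16), for any $\mu$, the Bloch momentum $\mathbf k$ carries a growing mode if and only if $\mathcal D(\mathbf k)<0$, where*

$$\boxed{\ \mathcal D(\mathbf k)=2U(\mathbf k)+k^2\langle\sigma\rangle+\langle W\rangle-R(\mathbf k),\qquad R=\beta^\dagger B^{-1}\beta\ } \tag{17}$$

*The last term obeys*

$$0\le R(\mathbf k)\le\sum_{j\ne0}\frac{|\sigma_j\,\mathbf k\cdot(\mathbf k+j\mathbf p)+W_j|^2}{2U(\mathbf k+j\mathbf p)}. \tag{18}$$

*If $\varSigma>0$, then uniformly on compact sets of momenta satisfying (16),*

$$\boxed{\ \mu\mathcal D(\mathbf k)=2\mu U(\mathbf k)+k^2\Big\langle\frac f\varSigma\Big\rangle+\Big\langle\frac{f\varSigma'^2}{\varSigma^3}\Big\rangle+O(\mu^{-1})\ } \tag{19}$$

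For example, let $l\ge2$ and choose a direction with $P_{2l}<0$. Along it, $U$ vanishes at $k_*=(g/(A|P_{2l}|))^{1/(2l-2)}$. Suppose that (16) holds there, as it does when $p/k_*$ is large. Since $\partial_kU=-(2l-2)g/k_*$ at that point, the nearby zeros of $\mathcal D$ satisfy

$$k_0=k_*\left[1+\frac{k_*^2\langle f/\varSigma\rangle+\langle f\varSigma'^2/\varSigma^3\rangle}{4(l-1)g\mu}\right]+O(\mu^{-2}).$$

In our notation, the threshold equation of [1, Sec. 4.3] reads

$$k^2+2\sum_jU(\mathbf k+j\mathbf p)\,\big|\big(\sqrt{\mu\varSigma/f}\,\big)_j\big|^2=0. \tag{20}$$

This is the expectation of $L$ in one plane wave, evaluated in the TF state, with the positive term $\langle V\rangle=\langle x^2\rangle$ omitted. At high density, (20) places the threshold at a zero of a weighted average of $U$. Equation (19) places it at a zero of $U$ itself. For quadrupoles and octupoles these conditions differ already at leading order.

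### 4.3. Stability Boundary of the Dipolar Condensate

In Sections 4.3–4.5 the dipoles point along $z$. Then

$$U=a-bP,\qquad P=\frac{k_\perp^2}{k^2},\qquad a=g+A,\qquad b=\tfrac32A.$$

We measure the attraction by

$$\delta=\frac ba-1=\frac{\varepsilon_{dd}-1}{2\varepsilon_{dd}+1},\qquad\varepsilon_{dd}=\frac A{2g}.$$

A purely dipolar gas has $\delta=1/2$. The uniform gas is unstable for every $\delta>0$. Equation (20) predicts the same for every form factor.

#### Reduction to Periodic Functions

Modes with $k_\perp=0$ are stable because $U=a$ for them. At $k_\perp=\kappa>0$, the operator $P$ is convolution with the positive function $\frac\kappa2e^{-\kappa|z|}$. Replacing a Bloch function $\rho$ by the periodic function $|\rho|$ therefore does not increase (15). It suffices to examine real periodic $\rho$ in

$$\mathcal Q_\kappa[\rho]=K[\rho]+\kappa^2\langle\sigma\rho^2\rangle+2a\|\rho\|^2-2b\sum_j\frac{\kappa^2|\rho_j|^2}{\kappa^2+j^2p^2},$$

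where $K[\rho]=\langle\sigma\rho'^2+W\rho^2\rangle=\langle n((\rho/m)')^2\rangle$.

The condensate does not depend on $b$. Thus it is stable exactly when $\delta\le\delta_c$, where

$$1+\delta_c=\inf_{\kappa>0,\ \rho\neq0}\ \frac{K[\rho]+\kappa^2\langle\sigma\rho^2\rangle+2a\|\rho\|^2}{2a\sum_j\kappa^2|\rho_j|^2/(\kappa^2+j^2p^2)}. \tag{21}$$

Since $\sigma$ and $W$ are proportional to $a$, the number $\delta_c$ depends only on $f$ and $\mu$. Letting $\kappa\to0$ shows that $0\le\delta_c\le\delta_{ph}$, where the phonon threshold is

$$1+\delta_{ph}=\min_\rho\frac{K[\rho]+2a\|\rho\|^2}{2a\langle\rho\rangle^2}=\frac1{\langle y\rangle},\qquad-(\sigma y')'+(W+2a)y=2a, \tag{22}$$

with $y$ periodic. The trial functions $\rho=1$ and $\rho=m$ give

$$\delta_{ph}\le\frac{\langle W\rangle}{2a},\qquad1+\delta_{ph}\le\frac{\langle m^2\rangle}{\langle m\rangle^2}. \tag{23}$$

#### Positivity of the Boundary

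Let $\delta\ge0$. Then

$$\mathcal Q_\kappa+2a\delta\|\rho\|^2\ge\begin{cases}p^2(\min\sigma)\|\rho\|^2,&\kappa\ge p,\\ K[\rho]+a\|\rho-\langle\rho\rangle\|^2,&\kappa\le p.\end{cases}$$

The form $K$ has discrete spectrum and vanishes only on multiples of $m$. If $m$ is not constant, both lines are at least $c\|\rho\|^2$ with $c>0$, and so $\delta_c>0$.

If $m$ is constant, (4) becomes $am=f\,(\mu+(\sqrt f)''/\sqrt f)$. Subtracting this relation at two values of $\mu$ would make $f$ constant. Hence a nonconstant $f$ has at most one exceptional $\mu$.

#### Exclusion of Finite Momenta

To prove $\delta_c=\delta_{ph}$, set $b=a(1+\delta_{ph})$; we must show $\mathcal Q_\kappa\ge0$ for every $\kappa$. Let $1+r$, with $\langle r\rangle=0$, be the minimizer in (22).

The form $K[\rho]+2a\|\rho\|^2-2b\langle\rho\rangle^2$ is nonnegative and vanishes at $1+r$. On $\rho=t(1+r)+\chi$ with $\langle\chi\rangle=0$, it therefore equals $K[\chi]+2a\|\chi\|^2$. Introduce

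$$s=\frac{\kappa^2}{p^2},\qquad X=\frac{2b}{p^2\min\sigma}=\frac{2(1+\delta_{ph})\max(\mu+V)}{p^2},\qquad\gamma=\frac s{1+s}-\frac sX.$$

Using $j^2\ge1$ in the nonconstant harmonics, we obtain

$$\frac{\mathcal Q_\kappa[\rho]}{2b}\ge\frac{\|\chi\|^2}{1+\delta_{ph}}+\frac sXt^2-\gamma\|tr+\chi\|^2. \tag{24}$$

If $X\le1$, then $\gamma\le0$ and the claim follows.

If $\gamma>0$, the Cauchy–Schwarz inequality shows that (24) is nonnegative provided $\gamma(1+\delta_{ph}+X\|r\|^2/s)\le1$. Since $\gamma\le s/(1+s)$, it is enough that

$$\delta_{ph}\le\frac{1-X\|r\|^2}{1+s}+\frac sX.$$

When $X\|r\|^2\le1/2$, the right side is at least $1/4$ for $s\le1$. For $s\ge1$ it is at least $1/(4s)+s/X\ge X^{-1/2}$. Thus $\delta_c=\delta_{ph}$ whenever

$$X\le1,\qquad\text{or}\qquad\delta_{ph}\le\tfrac14,\quad X\delta_{ph}^2\le1,\quad X\|r\|^2\le\tfrac12. \tag{25}$$

We verify (25) in three regimes.

*Low density.* Put $\vartheta=\max f/\min f$. By (11) and (23), $1+\delta_{ph}\le\vartheta^3$ and $\mu+V\le\mu\vartheta^2$. Hence $X\le1$ for $\mu\le p^2/(2\vartheta^5)$.

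*High density.* For $\mu\ge8\Lambda$, (10)–(12) give $-8a\Lambda/\mu\le W\le4a\Lambda/\mu$. Therefore $\delta_{ph}\le2\Lambda/\mu\le1/4$ and $X\le45\mu/(16p^2)$. Stationarity of (22) in the direction $r$ gives

$$K[r]+2a\|r\|^2=-\langle Wr\rangle=-\langle(W+2a\Lambda/\mu)r\rangle\le\frac{6a\Lambda}\mu\|r\|.$$

So $\|r\|\le3\Lambda/\mu$, and (25) holds if also $\mu\ge51\Lambda^2/p^2$.

*Weak modulation.* Let $\Lambda\le p^2/27$. The case $\mu\ge8\Lambda$ is covered by the previous paragraph. For $\mu\le8\Lambda$, use $|m'/m|\le3\sqrt\Lambda$ and the Poincaré inequality:

$$\langle m^2\rangle-\langle m\rangle^2\le\frac{9\Lambda}{p^2}\langle m^2\rangle\le\frac13\langle m^2\rangle.$$

Then $1+\delta_{ph}\le3/2$ and $X\le27\Lambda/p^2\le1$.

Together with the evaluation of $\delta_{ph}$ in Appendix C, this gives the second main result.

**Result 3.** *The dipolar condensate is stable if and only if $\delta\le\delta_c$, with $\delta_c$ given by (21). For nonconstant $f$, one has $\delta_c>0$ for all but at most one $\mu$. Moreover,*

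$$\boxed{\ \delta_c=\frac1{\langle y\rangle}-1\quad\text{if}\quad\mu\le\frac{p^2}{2\vartheta^5},\quad\text{or}\quad\mu\ge\max\Big(8\Lambda,\frac{51\Lambda^2}{p^2}\Big),\quad\text{or}\quad\Lambda\le\frac{p^2}{27}\ } \tag{26}$$

*For every form factor,*

$$\boxed{\ \lim_{\mu\to0}\delta_c=\frac{\langle F^2\rangle}{\langle F\rangle^2}-1,\qquad\delta_c=\frac{\langle(f'/f)^2\rangle}{2\mu}+O(\mu^{-2})\quad(\mu\to\infty)\ } \tag{27}$$

*For the form factor $f=e^{2\xi\cos pz}$ of [1], at fixed $\mu$ and $p$,*

$$\boxed{\ \delta_c=2\xi^2\,\frac{p^2(p^2-2\mu)^2}{(p^2+2\mu)^3}+O(\xi^4)\ } \tag{28}$$

Some restriction in (26) is necessary: Appendix D gives form factors for which the instability starts at finite momentum.

For the exponential form factor, the two laws (27) are $I_0(4\xi)/I_0(2\xi)^2-1$ and $\xi^2p^2/\mu$, where $I_0$ is the modified Bessel function. At the value $\xi=1$ used in [1], the first is about $1.17$, which exceeds $1/2$. That form factor therefore stabilizes even a purely dipolar gas at low density.

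Formula (28) shows that stability is re-entrant. Take $\delta=\xi^2/10$ with $\xi$ small. The gas is stable at $\mu=p^2/4$, unstable at $\mu=p^2/2$, stable again at $\mu=5p^2/2$, and unstable for all large $\mu$.

### 4.4. Critical Momentum of the Dipolar Condensate

Fix $\delta>0$ and let $\mu\to\infty$. Let $k_0$ be the supremum of the transverse momenta of growing modes. Here $k_0\gg p$, so (16) fails and many harmonics take part.

By (10), on periodic functions $L=\kappa^2-2\delta\mu+M$, where

$$M=-\partial_z^2+(1-2\delta)V+2(1+\delta)\mu\;h\,\frac{-\partial_z^2}{\kappa^2-\partial_z^2}\,h.$$

Since $M\ge-|1-2\delta|\Lambda$, there is no instability for $\kappa^2>2\delta\mu+|1-2\delta|\Lambda$.

Let $\kappa^2-2\delta\mu$ stay bounded. By Appendix B, $h\to1$ in $H^1$ and $V\rightharpoonup V_0$ weakly. We claim that the lowest eigenvalue of $M$ tends to the lowest periodic eigenvalue $\lambda$ of

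$$M_\infty=-\Big(2+\frac1\delta\Big)\partial_z^2+(1-2\delta)\frac{f''}f.$$

For the upper bound, test $M$ with the ground state $\eta$ of $M_\infty$. The last term of $M$ contributes at most $2(1+\delta)\mu\kappa^{-2}\|(h\eta)'\|^2$, which tends to $(1+1/\delta)\|\eta'\|^2$.

For the lower bound, note that the normalized ground states of $M$ are bounded in $H^1$. Along a subsequence they converge uniformly and weakly in $H^1$. The potential term then converges, and Fatou's lemma applies to the Fourier sums in the other two terms. This proves the claim, uniformly for bounded $\kappa^2-2\delta\mu$.

**Result 4.** *For fixed $\delta>0$ and $\mu\to\infty$,*

$$\boxed{\ k_0^2=2\delta\mu-\lambda+o(1)\ } \tag{29}$$

For a fixed shape of $f$, the eigenvalue $\lambda$ is proportional to $p^2$. If $f$ is nonconstant, $\lambda$ is positive for $\delta<1/2$, because $-\partial_z^2+f''/f\ge0$ with kernel spanned by $f$. It is negative for $\delta>1/2$, as a constant trial function shows. The dipolar critical momentum therefore depends on $p$ whenever $g\ne0$, in contrast with the conclusion of [1, Sec. 4.4].

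### 4.5. Nonlinear Stability

Let $\delta<\delta_c$ and $\epsilon=(\delta_c-\delta)/(1+\delta_c)$. Write $\Psi=e^{-i\mu t}\psi u$, with $u-1\in H^2(\mathbb R^3)$ and $S=|u|^2-1$. Equation (3) becomes

$$in\,\partial_tu=-\nabla\cdot(n\nabla u)+mu\,\hat U(mS). \tag{30}$$

It conserves the energy

$$E=E_+-\frac b2\|P^{1/2}(mS)\|_{L^2}^2,\qquad E_+=\int_{\mathbb R^3}\Big(n|\nabla u|^2+\frac a2m^2S^2\Big).$$

Stability at $\delta_c$, integrated over all Bloch momenta, states that

$$2b\|P^{1/2}(m\theta)\|_{L^2}^2\le(1-\epsilon)\int\big(n|\nabla\theta|^2+2am^2\theta^2\big),\qquad\theta\in H^1(\mathbb R^3). \tag{31}$$

Split $S=S_1+S_2$ with $S_1=\min(S,\epsilon)$. The function $\theta=S_1/2$ satisfies $|\nabla\theta|^2\le(1+\epsilon)|\nabla u|^2$. Hence (31) gives

$$\frac b2\|P^{1/2}(mS_1)\|_{L^2}^2\le(1-\epsilon^2)E_+.$$

Next put $Y=(|u|-1)_+$. Then $0\le S_2\le C_\epsilon Y^2$, $Y\le|S|$ and $|\nabla Y|\le|\nabla u|$. The Sobolev inequality gives $\|S_2\|_{L^2}\le C\|Y\|_{H^1}^2\le CE_+$.

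Since $0\le P\le1$, it follows that

$$E_+-\Big(\sqrt{(1-\epsilon^2)E_+}+CE_+\Big)^2\le E\le E_+.$$

Thus there is $E_1>0$ such that $\frac12\epsilon^2E_+\le E\le E_+$ whenever $E_+\le E_1$. By continuity in time and conservation of $E$, a solution starting with $E_+<\epsilon^2E_1/2$ never reaches $E_+=E_1$. Appendix E shows that it exists for all time.

**Result 5.** *Let $\delta<\delta_c$. Every initial state with $u-1\in H^2(\mathbb R^3)$ and sufficiently small $E_+$ generates a global solution, and*

$$\boxed{\ \sup_tE_+(t)\le\frac2{\epsilon^2}\,E_+(0)\ } \tag{32}$$

The range is sharp apart from its endpoint, since for $\delta>\delta_c$ the linearized equation has exponentially growing modes.

### 4.6. Stability of Quadrupoles and Octupoles

Take $\rho=e^{i\mathbf k\cdot\mathbf r}\chi(z)$ with $\chi$ a trigonometric polynomial. Let $k\to\infty$ in a direction where $P_{2l}$ attains its negative minimum. By (2), this direction is not parallel to $\mathbf p$. Since $\min P_4=-3/7$,

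$$\frac{\mathcal Q_{\mathbf k}}{k^{2l-2}}\longrightarrow\begin{cases}\langle(\sigma-6A/7)|\chi|^2\rangle,&l=2,\\ 2A(\min P_{2l})\|\chi\|^2,&l\ge3.\end{cases}$$

If the limit is negative, then $H\ge k_\perp^2$ implies that the lowest $\omega^2$ tends to $-\infty$. For $l=2$ this can be arranged whenever $\min\sigma<6A/7$, by concentrating $\chi$ near the minimum of $\sigma$.

Conversely, for $l=2$ the inequality $U\ge g-3Ak^2/7$ gives

$$\mathcal Q_{\mathbf k}\ge\langle(\sigma-6A/7)|\nabla\rho|^2+(W+2g)|\rho|^2\rangle.$$

**Result 6.** *The octupolar condensate is unstable for every form factor and every $\mu$, with unbounded growth rates. The same holds for quadrupoles if $\max(n/f^2)>7/(6A)$. If $W\ge-2g$, the quadrupolar condensate is stable if and only if*

$$\boxed{\ \max_z\frac n{f^2}\le\frac7{6A}\ } \tag{33}$$

The condition $W\ge-2g$ holds for weak modulation at fixed $\mu$. Indeed, $W=0$ for constant $f$, and the linearization $-\partial_z^2+2F^2n\hat U$ of the stationary equation is then invertible, so $W$ varies continuously with $f$. For constant $f$, (33) is the short-wave criterion of the uniform gas [9].

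## 5. Conclusions

The condensate and the instability threshold of the model of [1] have been obtained without the TF, plane-wave and contact approximations. The TF series now has the error bound (7) and the convergent completion (8). The approximate threshold equation (20) is replaced by the exact equation (17), and by (29) for dense dipolar gases.

The exact theory gives effects that (20) misses. A dipolar gas has a stable region beyond $\varepsilon_{dd}=1$, this region can be re-entrant, and it persists in the nonlinear dynamics. The boundary also carries information about the form factor. By (27), it measures the relative variance of $F$ at low density and the mean square of $f'/f$ at high density.

All statements concern the mean-field equation with a one-dimensional modulation and no trap. Result 5 covers small perturbations only. For strong modulation at intermediate density, the dipolar boundary is given by the variational formula (21), and we have no simpler expression for it.

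## Appendix

### A. Existence of the Positive Condensate

Minimize

$$G[\psi]=\langle\psi'^2\rangle+\tfrac12\sum_jU_j|m_j|^2-\mu\langle\psi^2\rangle$$

over nonnegative periodic $\psi\in H^1$. Since $\inf U_j>0$, minimizing sequences are bounded in $H^1$. Lower semicontinuity gives a minimizer. It is nonzero because small constants have $G<0$.

Replace $n$ by $n+\tau$ with $\tau>0$. The last two terms change by $O(\tau)$, and the first changes by $-\tau\langle\psi'^2/(\psi^2+\tau)\rangle$. Minimality forces $\langle\psi'^2/(\psi^2+\tau)\rangle\le C$ as $\tau\to0$. The oscillation of $\operatorname{arsinh}(\psi/\sqrt\tau)$ is then bounded uniformly in $\tau$. This is impossible if $\psi$ vanishes at one point and is positive at another. Hence $\psi>0$, and the Euler–Lagrange equation is (4).

This is an ordinary differential equation whose highest derivative has a nonvanishing coefficient. For $l=2$, after multiplication by $\psi/f$, that coefficient is $-(1+2AP_4(\cos\alpha)F^2\psi^2)$. Standard bootstrapping shows that $\psi$ is smooth.

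### B. High-Density Estimates for Dipoles

By (10) and (11), $h-1=O(\mu^{-1})$ and $\mu\sigma=a/h^2$. The bounds on $\sigma'$ and $W$ in (13) follow from $\sigma'=2\sigma(\varphi-x)$ and (12).

Multiplying (10) by $f^2h(h-1)$ and averaging gives

$$\langle f^2h'^2\rangle=\langle f^2h(h-1)(V_0-V)\rangle=O(\mu^{-1}).$$

Thus $h\to1$ in $H^1$, and (10) implies $V\rightharpoonup V_0$. Finally,

$$\mu\langle W\rangle=a\langle h^{-2}(\varphi+2h'/h)^2\rangle=a\langle\varphi^2\rangle+O(\mu^{-1}),$$

because $2\langle\varphi h'h^{-3}\rangle=\langle\varphi'(h^{-2}-1)\rangle=O(\mu^{-1})$. With $\varSigma=f/a$, this is (13).

### C. Calculation of the Phonon Threshold

*Low density.* As $\mu\to0$, we have $V=O(\mu)$ and $x^2\le\max V$. So $n/\langle n\rangle\to1$ uniformly, while $\langle n\rangle\to0$. With $\rho=m\theta$, the quotient (22) is

$$\frac{\langle n\theta'^2\rangle/(2a)+\langle m^2\theta^2\rangle}{\langle m\theta\rangle^2}.$$

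Normalize the minimizer by $\langle m\theta\rangle=\langle n\rangle$. The bound (23) gives $\langle\theta'^2\rangle=O(\langle n\rangle)$, so $\theta\to1/\langle F\rangle$ uniformly. The quotient therefore has lower limit at least $\langle F^2\rangle/\langle F\rangle^2$, which matches (23).

*High density.* We have $2a\delta_{ph}=K[1+r]+2a\|r\|^2$. This lies between $\langle W\rangle+2\langle Wr\rangle$ and $\langle W\rangle$. Since $\langle Wr\rangle=O(\mu^{-2})$, the second law in (27) follows from (13).

*Weak modulation.* Let $f=e^{2\xi\cos pz}$. Then $\Lambda\le(2|\xi|+4\xi^2)p^2$, so (26) applies at all densities for $|\xi|\le1/60$.

At $\xi=0$ the stationary equation has the invertible linearization $-\partial_z^2+2\mu$. Hence $\psi$ and $\delta_{ph}$ are analytic near $\xi=0$. A shift by half a period shows that $\delta_{ph}$ is even in $\xi$. To first order,

$$\psi=\sqrt{\frac\mu a}\Big(1+\frac{4\xi\mu\cos pz}{p^2+2\mu}\Big),\qquad m=\frac\mu a(1+c\cos pz),\qquad c=2\xi\,\frac{2\mu-p^2}{2\mu+p^2}.$$

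Therefore

$$\delta_{ph}=\frac14\min_{v\in\mathbb R}\Big[\frac{p^2}\mu(v-c)^2+2v^2\Big]+O(\xi^4)=\frac{c^2p^2}{2(p^2+2\mu)}+O(\xi^4),$$

which is (28).

### D. An Instability Starting at Finite Momentum

Let $f_*$ be smooth, positive, nonconstant and $1$-periodic, with $f_*=1$ near the integers. For an integer $N$, let $f$ have period $2N$, equal $f_*$ on $[0,N]$ and equal $1$ on $[N,2N]$. Then $\Lambda$ does not depend on $N$.

Fix $\mu$ large. By (10) and (11), $m=f(\mu+V)/a$ is uniformly Lipschitz and bounded away from zero. Its oscillation on each unit cell of $[0,N]$ is bounded below independently of $N$. On each such cell,

$$\int\big[n((\rho/m)')^2+2a(\rho-1)^2\big]\ge c_1>0$$

for all $\rho$. Otherwise $\rho/m$ and $\rho$ would both be nearly constant there, and so would $m$. Hence $\delta_{ph}\ge c_1/(4a)$.

On $[N,2N]$ we have $h''=\mu h(h^2-1)$. Multiplying by $h-1$ and integrating gives $\int_N^{2N}h'^2\le C$. Take $\rho=m\sin(\pi z/N)$ on this interval and zero on the rest of the period. Then

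$$K[\rho]=O(N^{-2})\|\rho\|^2,\qquad\|\rho'\|^2=O(N^{-1})\|\rho\|^2.$$

The denominator of (21) is at least $2a(\|\rho\|^2-\|\rho'\|^2/\kappa^2)$. Choosing $\kappa^2=N^{-1/2}$ gives $\delta_c=O(N^{-1/2})$. Thus $\delta_c<\delta_{ph}$ for large $N$.

### E. Global Existence

The function $\chi=\psi(u-1)$ obeys

$$i\partial_t\chi=-\Delta\chi+V\chi+F(\psi+\chi)\,\hat U\big(F(2\psi\operatorname{Re}\chi+|\chi|^2)\big).$$

The space $H^2(\mathbb R^3)$ is an algebra on which $\hat U$ is bounded. Picard iteration therefore gives a unique solution, which conserves $E$ and continues as long as its $H^2$ norm stays bounded.

Equation (30) gives

$$\frac d{dt}\|\chi\|_{L^2}^2=-2\int m\,(\operatorname{Im}u)\,\hat U(mS)\le C\|\chi\|_{L^2}E_+^{1/2}.$$

Together with the bound on $E_+$, this yields $\|\chi\|_{H^1}\le C_T$ on the part of any finite time interval $[0,T]$ where the solution exists.

The dipolar $\hat U$ is a combination of the identity and Riesz transforms, so it is bounded on $L^q$ for $1<q<\infty$ [17]. We use the Leibniz rule, Hölder's inequality and $\|\nabla\chi\|_{L^4}^2\le C\|\chi\|_{L^4}\|\chi\|_{W^{2,4}}$. These bound the quadratic and cubic terms in $W^{2,4/3}$ by $C(1+C_T^2)\|\chi\|_{W^{2,4}}$. The linear terms are bounded in $H^2$ by $C\|\chi\|_{H^2}$.

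On an interval $[t_0,t_0+\tau]$ with $\tau\le1$, put $Z=\|\chi\|_{L^\infty_tH^2}+\|\chi\|_{L^{8/3}_tW^{2,4}}$. The Strichartz estimates for the admissible pairs $(\infty,2)$ and $(8/3,4)$ [16] give

$$Z\le C\|\chi(t_0)\|_{H^2}+C\tau^{1/4}(1+C_T^2)Z.$$

For $\tau$ depending only on $C_T$, the last term is absorbed. Iterating bounds the $H^2$ norm up to time $T$. Negative times follow by time reversal, so the solution is global.
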